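# A short proof of Qin's theorem on the Floer cohomology of doubled tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin lifts branes on a symplectic torus $T$ to a twisted double $T\times T^\vee$. His main theorem identifies the Floer cohomology of two branes, mirror to line bundles with ample difference, with the "u-part" of the Floer cohomology of their lifts, compatibly with products. We give a proof without mirror symmetry, by summing over the triangles in the double that lie above one triangle in $T$. The proof gives the exact scalar relating the two products. This scalar shows that the printed statement needs a correction. We prove the printed statement in every case where it is true, and the corrected statement with no extra hypothesis.

## 1. Introduction

**The known result.** Let $L,L'$ be Lagrangian branes mirror to line bundles $\mathcal L,\mathcal L'$. Write $L<L'$ if $\mathcal L'\otimes\mathcal L^{-1}$ is ample, and denote lifts by bold letters. Qin's theorem [Q1, Theorems 1.3 and 5.4], restated in [Q2], asserts that $HF(L,L')\cong HF_u(\mathbf L,\mathbf L')$ for $L<L'$, and that for $L_0<L_1<L_2$ the square

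$$
\begin{array}{ccc}
HF(L_1,L_2)\otimes HF(L_0,L_1)&\longrightarrow&HF(L_0,L_2)\\
\downarrow{\scriptstyle\cong}&&\downarrow{\scriptstyle\cong}\\
HF_u(\mathbf L_1,\mathbf L_2)\otimes HF_u(\mathbf L_0,\mathbf L_1)&\longrightarrow&HF_u(\mathbf L_0,\mathbf L_2)
\end{array}\tag{D}
$$

commutes. The bottom arrow is the Floer product followed by a projection onto the u-part.

The only earlier proof I know is the original one. It identifies the mirror of the double with $E\times\bar E$, where $E$ is the mirror of $T$, and computes the theta series of every Floer generator on both tori. It then Fourier-expands the series on the double, regroups them into products of theta functions, and sums over a finite group. Products are finally compared on the mirrors.

**What is new.** We compare the two triangle counts directly, by one coordinate-free identity (Proposition 2). It needs no mirror manifold, no basis of theta functions, and no multiplication formula for them. The idea is that the Poisson dual of the sum over the lifts of a triangle is a sum over the triangles in $T$ with the same vertices.

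Gaussian summation is also the analytic step in Qin's calculation, and related resummations occur in string theory [DRS]. The simplification comes from applying it to the given triple of branes, after completing the square in the doubled form as in (4) below.

**The correction.** Two ways of returning to the u-part appear in [Q1]. The definition of the product uses an averaging projection $\Pi_T$. The proof uses evaluation along $E\times\{0\}$ and divides by a theta constant. These operations differ, and the constant can vanish. We treat both.

- With averaging, (D) can be made to commute exactly when an explicit number $\Theta$ is nonzero.
- With evaluation, which is Qin's idea, and a generic point in place of $0$, all the squares (D) commute simultaneously, for every torus under consideration.

Section 5 shows that $\Theta$ can vanish and that the averaged product need not be associative. So a correction is unavoidable.

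## 2. Definitions and statement

Write $e(t)=\exp(2\pi it)$. Let $T=V/\Lambda$ have dimension $2n$ and carry a constant complex 2-form $\Omega=B+i\omega$, with $\omega$ symplectic. Bilinear forms are extended complex-bilinearly when needed.

### Branes

A *brane* is an affine Lagrangian subtorus $L$ with a unitary line bundle $\mathcal E$ whose holonomy around the boundary of a disc is $e(-\int B)$. Let $U\subset V$ be the direction of $L$, and put $\Gamma=U\cap\Lambda$. If $P(u)$ denotes parallel transport along a straight segment with vector $u\in U$, then

$$P(u+u')=e\big(\tfrac12B(u,u')\big)\,P(u')P(u).\tag{1}$$

For $\gamma\in\Gamma$, let $h_x(\gamma)$ be the scalar by which $P(\gamma)$ acts on $\mathcal E_x$. Applying (1) to $u$ and $\gamma$ in both orders gives

$$h_{x+u}(\gamma)=e(-B(u,\gamma))\,h_x(\gamma),\qquad P(u+\gamma)=h_{x+u/2}(\gamma)\,P(u)\ \text{ on }\mathcal E_x.\tag{2}$$

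### Floer products

We use the standard description of Floer theory for affine branes by straight triangles ([PZ], [F]; see also [ACLL, §4.3]). It is also the starting point of [Q1, §4], whose conventions we follow. For transverse branes,

$$HF(L,L')=\bigoplus_{x\in L\cap L'}\operatorname{Hom}(\mathcal E_x,\mathcal E'_x).$$

For pairwise transverse $L_0,L_1,L_2$, the edge vectors of triangles form the $n$-dimensional space

$$W=\{u=(u_0,u_1,u_2)\in U_0\oplus U_1\oplus U_2:\ u_0+u_1+u_2=0\}.$$

It contains the lattice $M=W\cap\Lambda^3$ and carries the symmetric forms

$$Q(u,u')=\tfrac12\big(\Omega(u_0,u'_1)+\Omega(u'_0,u_1)\big),\qquad a=\operatorname{Im}Q.$$

Call the triple *positive* if $a$ is positive definite. For a positive triple, let $s_1,s_2$ be generators at $x_1\in L_0\cap L_1$ and $x_2\in L_1\cap L_2$. A *triangle* for these generators is a $u\in W$ with $x_1+u_1=x_2$ in $T$. The product is the absolutely convergent sum over triangles

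$$s_2\cdot s_1=\sum_u w(u),\qquad w(u)=e\big(\tfrac12Q(u,u)\big)\,P(u_2)\,s_2\,P(u_1)\,s_1\,P(u_0).\tag{3}$$

The term $w(u)$ sits at the third vertex $x_0=x_1-u_0=x_2+u_2$. Thus edge $j$ runs from $x_j$ to $x_{j+1}$, with indices modulo 3.

### The double

Let $T^\vee=V^*/\Lambda^*$, and let $\pi:T\times T^\vee\to T$ be the projection. For $(u,\hat u)\in V\oplus V^*$, define $p\in V$ by $\omega(p,\cdot)=\hat u+B(u,\cdot)$. In these terms, the symplectic form and B-field of [Q1, §3.1] are

$$\tfrac12\big(\omega(u,u')+\omega(p,p')\big)\qquad\text{and}\qquad\tfrac12\big(\hat u'(u)-\hat u(u')\big).$$

The second equals $B(u,u')-\frac12\big(\omega(u,p')+\omega(p,u')\big)$. Setting $z=p+iu$, the complexified form of the double is therefore

$$\boldsymbol\Omega=\Omega(u,u')+\tfrac i2\,\omega(z,z'),\qquad\text{where }\ \omega(z,\cdot)=\hat u+\Omega(u,\cdot).\tag{4}$$

To lift a brane, fix $\epsilon:\Gamma\to U(1)$ such that the functions $\epsilon h_x$ are characters. The lift is

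$$\mathbf L=\{(x,\hat x):\ x\in L,\ \ e(\hat x(\gamma))=\epsilon(\gamma)h_x(\gamma)\text{ for all }\gamma\in\Gamma\},$$

with the bundle $\pi^*\mathcal E$. Qin takes $\epsilon=(-1)^\xi$ with values $\pm1$. We use other values only for auxiliary fibres in Section 4.

By (2), the vector $(u,\hat u)$ is tangent to $\mathbf L$ exactly when $u\in U$ and $\hat u=-B(u,\cdot)$ on $U$. Equivalently, $u,p\in U$. Hence lifts are branes, and lifting preserves transversality and positivity.

For transverse $L,L'$, the points of $\mathbf L\cap\mathbf L'$ above $x\in L\cap L'$ are the extensions to $\Lambda$ of a character of $\Gamma\oplus\Gamma'$. There are $d=[\Lambda:\Gamma+\Gamma']$ of them. Let $\pi^*$ send a generator at $x$ to the sum of its $d$ copies, and let $\pi_*$ send each copy back to that generator. Qin's Definitions 5.2 and 5.3 read

$$HF_u(\mathbf L,\mathbf L')=\operatorname{im}\pi^*,\qquad \Pi_T=d^{-1}\pi^*\pi_*.$$

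To a positive triple we attach the numbers

$$\Theta=\sum_{m\in M}\epsilon(m)\,e\big(-\tfrac12\overline{Q(m,m)}\big),\qquad c=2^{n/2}\,\nu\,\operatorname{vol}_a(W/M)>0,\tag{5}$$

where $\epsilon(m)=\epsilon_0(m_0)\epsilon_1(m_1)\epsilon_2(m_2)$ and $\nu=[\Lambda:\Gamma_0+\Gamma_1+\Gamma_2]$.

### Branes mirror to line bundles

In Qin's theorem, $T=\mathbb R^{2n}/\mathbb Z^{2n}$ and $\Omega=\sum\tau_{jk}\,dr_j\wedge d\theta_k$, with $Y=\operatorname{Im}\tau$ invertible. The branes are *sections* $\{\theta=-Dr+b\}$, with $D$ an integer matrix and $YD$ symmetric. We allow any $b$, any bundle as above, and any admissible $\epsilon$ with values $\pm1$. The ampleness condition $L<L'$ says that $Y(D'-D)$ is positive definite.

Every triple $L_0<L_1<L_2$ is positive. Indeed, write $u_j=(r_j,-D_jr_j)$. Then $u\in W$ means $r_1=-r_0-r_2$ and $(D_1-D_0)r_0=(D_2-D_1)r_2$, so

$$a(u,u)=r_0^TY(D_1-D_0)r_0+r_2^TY(D_2-D_1)r_2.\tag{6}$$

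**Theorem 1.** *For every $n$ and $\tau$ as above, the following hold.*

**(a)** *For $L<L'$, the map $\pi^*:HF(L,L')\to HF_u(\mathbf L,\mathbf L')$ is an isomorphism.*

**(b)** *(Averaging.) For $L_0<L_1<L_2$ and $d=|\det(D_2-D_0)|$,*
$$\Pi_T(\pi^*s_2\cdot\pi^*s_1)=\frac{c\,\Theta}{d}\,\pi^*(s_2\cdot s_1).$$
*If $\Theta\ne0$, then (D), formed with $\Pi_T$, commutes with the isomorphisms $\pi^*\otimes\pi^*$ and $(c\Theta/d)\pi^*$. If $\Theta=0$, it commutes for no choice of isomorphisms.*

**(c)** *(Evaluation.) To each pair $L<L'$ one can attach a nonzero multiple $\iota$ of $\pi^*$ and a projection $\Pi$ of $HF(\mathbf L,\mathbf L')$ onto $HF_u(\mathbf L,\mathbf L')$ such that*
$$\Pi(\iota s_2\cdot\iota s_1)=\iota(s_2\cdot s_1)\qquad\text{for all }L_0<L_1<L_2.$$
*Thus all the squares (D) commute simultaneously.*

## 3. The product formula

We use Poisson summation for a Gaussian. Identify the dual lattice $M^*$ with a lattice in $W$ by means of $a$. Then, for $z\in W\otimes\mathbb C$,

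$$\sum_{\ell\in M^*}e^{-\pi a(z+\ell,z+\ell)/2}=2^{n/2}\operatorname{vol}_a(W/M)\sum_{m\in M}e^{-2\pi a(m,m)}\,e(a(z,m)).\tag{7}$$

This is classical for real $z$, and both sides are entire.

**Proposition 2.** *For any positive triple of branes,*
$$\pi_*(\pi^*s_2\cdot\pi^*s_1)=c\,\Theta\;s_2\cdot s_1.$$

*Proof.* We may take $s_1,s_2$ to be generators. The left side is the sum, over the triangles $u$ in (3), of the weights of all triangles in the double lying above $u$. Fix $u$.

**Step 1: list the lifts of $u$.** A lift is given by the dual coordinates $\hat x_0,\hat x_1,\hat x_2\in V^*$ of its vertices, up to a common translation by $\Lambda^*$. Put

$$\hat u_j=\hat x_{j+1}-\hat x_j,\qquad \alpha_j=\tfrac12(\hat x_j+\hat x_{j+1})|_{U_j}.$$

Edge $j$ is parallel to $\mathbf L_j$ exactly when

$$\hat x_j=\alpha_j+\tfrac12B(u_j,\cdot)\quad\text{and}\quad\hat x_{j+1}=\alpha_j-\tfrac12B(u_j,\cdot)\qquad\text{on }U_j.$$

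Since $V=U_{j-1}\oplus U_j$, these equations have a unique solution for every $\alpha=(\alpha_0,\alpha_1,\alpha_2)$. The remaining condition is that the midpoint of edge $j$ lie in $\mathbf L_j$:

$$e(\alpha_j(\gamma))=\epsilon_j(\gamma)\,h_{x_j+u_j/2}(\gamma)\qquad(\gamma\in\Gamma_j).\tag{8}$$

So the lifts are the elements $\alpha$ of one coset of $\bigoplus\Gamma_j^*$, taken modulo $\Lambda^*$.

Put $\Lambda'=\Gamma_0+\Gamma_1+\Gamma_2$ and dualize the exact sequence of lattices $0\to M\to\bigoplus\Gamma_j\to\Lambda'\to0$. This shows that $(\bigoplus\Gamma_j^*)/\Lambda^*\to M^*$ is onto, with kernel $\Lambda'^*/\Lambda^*$ of order $\nu$. Therefore, as the lift varies, $\alpha|_W$ runs $\nu$ times through a coset of $M^*$.

**Step 2: compare weights.** The three edges of a lift give a vector $z=(z_0,z_1,z_2)\in W\otimes\mathbb C$ by (4). The bundles on the lifted branes are pulled back, so by (4) the lift has weight

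$$w(u)\,e^{-\pi a(z,z)/2}.\tag{9}$$

For $m\in W$, substituting $m_2=-m_0-m_1$ gives

$$\alpha(m):=\sum_j\alpha_j(m_j)=\tfrac12\big(\hat u_0(m_1)-\hat u_1(m_0)\big).$$

The second formula in (4) now gives

$$a(z,m)=\tfrac12\big(\omega(z_0,m_1)-\omega(z_1,m_0)\big)=\alpha(m)+Q(u,m).\tag{10}$$

By Step 1, $z$ also runs $\nu$ times through a coset of $M^*$.

For $m\in M$, the triangle $u+m$ has the same vertices in $T$ as $u$. By (2) and (8), its holonomy is that of $u$ multiplied by $\epsilon(m)^{-1}e(\alpha(m))$. Expanding $Q(u+m,u+m)$ and using (10), we get

$$w(u+m)=\epsilon(m)^{-1}\,e\big(a(z,m)+\tfrac12Q(m,m)\big)\,w(u).\tag{11}$$

**Step 3: sum.** Fix one lift, with vector $z$. By (9) and (7), the total weight of all lifts of $u$ is

$$c\sum_{m\in M}e^{-2\pi a(m,m)}\,e(a(z,m))\,w(u)
=c\sum_{m\in M}\epsilon(m)\,e\big(-\tfrac12\overline{Q(m,m)}\big)\,w(u+m).$$

The equality uses (11) and $Q-2ia=\overline Q$. Now sum over $u$. The double series converges absolutely, and $u\mapsto u+m$ permutes the triangles. The result is $c\,\Theta\sum_uw(u)$. ∎

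## 4. Proof of Theorem 1

Since $\pi_*\pi^*=d$, the map $\pi^*$ is injective. This proves (a). Applying $d^{-1}\pi^*$ to Proposition 2 gives the formula in (b), and hence the commutativity of (D) when $\Theta\ne0$.

For (c) and the last sentence of (b), we apply Proposition 2 again, with a fibre as the third brane.

**Associativity.** We need the standard fact that (3) is associative for four branes whose ordered subtriples are positive. To see it, take generators $s_j$ at $x_j$ for $j=1,2,3$. Both $s_3\cdot(s_2\cdot s_1)$ and $(s_3\cdot s_2)\cdot s_1$ are indexed by the quadrilaterals $(u_0,\dots,u_3)$ with

$$u_j\in U_j,\qquad \textstyle\sum u_j=0,\qquad x_1+u_1=x_2,\qquad x_2+u_2=x_3.$$

Indeed, one joins the two triangles at their common vertex and adds the consecutive edges lying in the same brane. By (1), this straightening preserves the product of $e(\int\Omega)$ and the holonomy. So the two absolutely convergent sums agree term by term.

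**Evaluation on fibres.** For $\phi,v\in\mathbb R^n$, let $F$ be the brane $\{r=0\}$ with the trivial bundle, transport $P(0,\theta)=e(\phi^T\theta)$, and $\epsilon(0,\theta)=e(-v^T\theta)$. In Qin's coordinates its lift $\mathbf F$ is mirror to the point $(\phi,v)\in E\times\bar E$, although we do not use this.

For a section $L$, both $L\cap F$ and $\mathbf L\cap\mathbf F$ are single points. Fix a generator $f_L$ of $HF(L,F)$, independent of $\phi$ and $v$. For $L<L'$, $s\in HF(L,L')$ and $\mathbf s\in HF(\mathbf L,\mathbf L')$, define functions of $\phi$ by

$$f_{L'}\cdot s=\operatorname{ev}(s)\,f_L,\qquad \pi^*f_{L'}\cdot\mathbf s=\operatorname{ev}_v(\mathbf s)\,\pi^*f_L.$$

Put $\Delta=D'-D$. The space $W$ for $(L,L',F)$ consists of the vectors

$$u=\big((-k,Dk),\ (k,-D'k),\ (0,\Delta k)\big),\qquad k\in\mathbb R^n,$$

and $Q(u,u)=k^T\tau\Delta k$. So this triple is positive. The evaluation maps have three properties.

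1. *Both $\operatorname{ev}$ and $\operatorname{ev}_v$ take Floer products to products of functions.* This is associativity.

2. *The map $\operatorname{ev}$ is injective, and its values are real-analytic.* A generator at a point $(r,\theta)$ gives a series $\sum_{k\in-r+\mathbb Z^n}C_k\,e(\phi^T\Delta k)$, with nonzero coefficients of Gaussian decay. Different points of $L\cap L'$ have different $r$ modulo $\mathbb Z^n$, so no frequency occurs twice.

3. *We have $\operatorname{ev}_v(\pi^*s)=\kappa_{LL'}(v)\operatorname{ev}(s)$, where*
$$\kappa_{LL'}(v)=\sqrt{\det(2Y\Delta)}\ \sum_{k\in\mathbb Z^n}\epsilon_L(-k,Dk)\,\epsilon_{L'}(k,-D'k)\,e\big(-\tfrac12k^T\bar\tau\Delta k-v^T\Delta k\big).$$
This is Proposition 2 for $(L,L',F)$, where $\nu=1$.

**End of (b).** By properties 1 and 2, the product of two nonzero Floer classes on $T$ is nonzero. If $\Theta=0$, the bottom arrow of (D) is zero while the top arrow is not. So no isomorphisms make (D) commute.

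**Proof of (c).** Each $\kappa_{LL'}$ is a real-analytic Fourier series with nonzero constant term. It depends only on the integer matrices and sign functions of $L,L'$, so only countably many such series occur. Hence almost every $v$ is a zero of none of them. Fix such a $v$ and set

$$\iota=\pi^*/\kappa_{LL'}(v).$$

Then $\operatorname{ev}_v\circ\,\iota=\operatorname{ev}$ by property 3, so $HF_u\cap\ker\operatorname{ev}_v=0$ by property 2. Let $\Pi$ be any projection onto $HF_u$ that kills $\ker\operatorname{ev}_v$. By property 1,

$$\operatorname{ev}_v(\iota s_2\cdot\iota s_1)=\operatorname{ev}(s_2)\operatorname{ev}(s_1)=\operatorname{ev}_v\big(\iota(s_2\cdot s_1)\big).$$

Therefore $\Pi(\iota s_2\cdot\iota s_1)=\iota(s_2\cdot s_1)$. ∎

For fixed $v$, the product in (c) does not depend on the choice of $\Pi$. It is the unique element of the u-part with the same evaluation as the Floer product.

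One may take $v=0$ for any collection of pairs with $\kappa_{LL'}(0)\ne0$. Then $\iota$ is the isomorphism written in Qin's proof, with $2^n$ in place of the factor $2$ under his square root.

## 5. Why the correction is needed

The condition $\Theta\ne0$ in Theorem 1(b) holds in the following cases.

- If $B=0$, then $\epsilon$ is a character of $M$. Formula (7), with $a/2$ in place of $a$ and $z$ real, gives $\Theta>0$.
- If $n=1$, then $\Theta=\sum_kq^{k^2}$ for some $|q|<1$. By Jacobi's triple product this equals $\prod_{j\ge1}(1-q^{2j})(1+q^{2j-1})^2\ne0$.
- If $\omega$ is replaced by $t\omega$, then $\Theta$ is analytic in $t>0$ and tends to $1$ as $t\to\infty$. So it is nonzero outside a discrete set of $t$.

In the two examples below, $L_j=\{\theta=-jr\}$ has the trivial connection and $\epsilon=1$.

**Example 1: with $\Pi_T$, the square (D) can fail.** Take $n=2$ and

$$\tau=\frac12\begin{pmatrix}1+it&1/2\\1/2&1+it\end{pmatrix},\qquad t>0,\qquad q=e^{-\pi t}.$$

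Since $\tau$ is symmetric, $\Omega$ vanishes on each $L_j$, and $L_0<L_1<L_2$. The matrix $\tau$ is also invertible, as [Q1] assumes. The lattice $M$ consists of the vectors $m=((k,0),(-2k,2k),(k,-2k))$ with $k\in\mathbb Z^2$, and $Q(m,m)=2k^T\tau k$. Hence

$$\Theta=\sum_{k\in\mathbb Z^2}(-1)^{k_1+k_2+k_1k_2}q^{k_1^2+k_2^2}=A^2-2AC-C^2,$$

where $A=\sum_{j\text{ even}}q^{j^2}$ and $C=\sum_{j\text{ odd}}q^{j^2}$.

As $q\to0$, we have $\Theta\to1$. At $q=1/2$ we have $A<2$ and $C>1$, so $\Theta<0$. Thus $\Theta=0$ for some $t$. For that torus, by Theorem 1(b), no isomorphisms make (D) commute with the projection $\Pi_T$.

**Example 2: the product defined by $\Pi_T$ need not be associative.** Take $n=1$ and $\tau=i$, and put $\vartheta(t)=\sum_{k\in\mathbb Z}e^{-\pi tk^2}$. Consider a triple with $D_1-D_0=\delta$ and $D_2-D_1=\delta'$. Then $\nu=\gcd(\delta,\delta')$, and by (6) a generator $m$ of $M$ has $a(m,m)=\delta\delta'(\delta+\delta')/\nu^2$. The scalar in Theorem 1(b) is therefore

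$$\sqrt{\frac{2\delta\delta'}{\delta+\delta'}}\ \vartheta\!\left(\frac{\delta\delta'(\delta+\delta')}{\nu^2}\right).$$

Take generators $s_1,s_2,s_3$ along $L_0<L_1<L_2<L_4$. The two bracketings of the averaged product of $\pi^*s_3,\pi^*s_2,\pi^*s_1$ equal the nonzero class $\pi^*(s_3\cdot s_2\cdot s_1)$ multiplied by

$$\sqrt2\,\vartheta(2)\vartheta(4)\qquad\text{and}\qquad\sqrt2\,\vartheta(6)\vartheta(12).$$

These differ because $\vartheta$ is positive and strictly decreasing. So with $\Pi_T$, no choice of one isomorphism per pair makes all the squares (D) commute, even on the standard two-torus. Theorem 1(c) achieves this with the same u-part and the same Floer product, changing only the projection.
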